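\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kbf}{\mathbf{k}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\sbf}{\mathbf{s}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}

\title{Degenerate billiards without hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a degenerate billiard the scatterer is a submanifold of codimension at least two. Bolotin proved that hyperbolic sets of collision chains persist when this submanifold is replaced by a thin tube or, in codimension at most three, by a weak Newtonian singularity. We show, with no hyperbolicity or twist assumption, that a system with a thin scatterer reduces exactly to a small perturbation of the discrete action of the degenerate billiard. The scatterer may be a tube or a singular potential of any order $\alpha>0$, in any codimension. This gives shadowing both for hyperbolic and for action minimizing chains. By the same method we prove that two discs of small radius $\eps$ in any smooth convex table with positive curvature have topological entropy at least $\mathrm{const}\cdot|\ln\eps|$.
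\end{abstract}

\section{Degenerate billiards and thin scatterers}

\subsection{Definitions}

Let $H(q,p)$ be a Hamiltonian on $T^*M$, superlinear in $p$ and with $H_{pp}>0$. Let $N\subset M$ be a closed submanifold whose components have codimension at least 2. All data are $C^\infty$, and the energy $E$ is fixed. We follow the terminology of \cite{B1}.

A \emph{collision} is a triple $c=(x,p^-,p^+)$ with
\begin{equation}\label{eq:coll}
x\in N,\qquad H(x,p^\pm)=E,\qquad p^+-p^-\perp T_xN,\qquad p^+\ne p^-.
\end{equation}
In this paper $p^-$ is the incoming momentum and $p^+$ the outgoing one. By convexity, neither velocity is tangent to $N$. Collisions form a manifold of dimension $2\dim M-2$.

A \emph{link}, or collision orbit, is a trajectory of energy $E$ which meets $N$ only at its two end points and is not tangent to $N$ there. We consider only links with non-conjugate end points. A \emph{collision chain} is a sequence of links in which any two consecutive links form a collision. These chains are the trajectories of the degenerate billiard $(M,N,H=E)$.

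\subsection{Discrete action functional}

Take finitely many smooth families of links $\gamma_k(x,x')$, where $k\in K$ and $(x,x')$ runs over an open set $U_k\subset N^2$. Different labels describe different links. Let $L_k(x,x')$ be the action $\int p\,dq$ of $\gamma_k(x,x')$. For $I=\Z$ or $I=\Z/n\Z$ and a code $\kbf\in K^I$, put
$$
A_\kbf(\xbf)=\sum_{j\in I}L_{k_j}(x_j,x_{j+1}).
$$
If $I=\Z$, only the derivatives of such sums are meaningful. We measure them in the $l_\infty$ norm.

We call $(k_{j-1},k_j;x_{j-1},x_j,x_{j+1})$ the $j$-th \emph{triple} of $(\kbf,\xbf)$. A triple is a \emph{junction} if its two links form a collision, that is, if $D_{x_j}A_\kbf=0$ and the momentum jumps. A compact shift invariant set $\Lambda\subset K^\Z\times N^\Z$ of chains is \emph{hyperbolic} if $\|A_\kbf''(\xbf)^{-1}\|_\infty$ is bounded on $\Lambda$.

The main theorem of \cite{B1} states that such a set is $O(\eps)$-shadowed by a hyperbolic set of the billiard outside a strictly convex $\eps$-tube around $N$. For finite $N$ this goes back to Chen \cite{Chen}. In \cite{B2} the tube is replaced by a potential $\mu\phi(q)/d(q,N)$, extending \cite{BM}. That proof regularizes the singularity and is given for codimension at most 3. It is remarked in \cite{B1} that these methods fail for $d(q,N)^{-\alpha}$ with $\alpha\neq1$. We shall treat all $\alpha>0$ and all codimensions, and our main theorem does not assume hyperbolicity.

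\subsection{Thin scatterers}

Identify a neighborhood of $N$ with a neighborhood of the zero section in the normal bundle. Let $(x,u)$ be bundle coordinates, $(y,v)$ the conjugate momenta, and $\xi=u/\eps$. We consider two types of \emph{$\eps$-systems}.

\emph{Hard scatterers.} The Hamiltonian is $H$, and trajectories are reflected from the hypersurface $\{u/\eps\in S_x\}$. As in \cite{B1}, $S_x$ is a closed convex hypersurface around $0$ with positive curvature, depending smoothly on $x$.

\emph{Soft scatterers.} The Hamiltonian is $H+V_\eps$. Near $N$ we have $V_\eps(q)=V(q,u/\eps)$, where $V(q,\xi)$ is smooth for $\xi\ne0$ and, for some $\alpha>0$,
\begin{equation}\label{eq:symbol}
|D_q^iD_\xi^lV|\le C_{il}|\xi|^{-\alpha-l},\qquad |\xi|\ge1.
\end{equation}
On compact subsets of $M\setminus N$, $V_\eps$ and all its derivatives are $O(\eps^\alpha)$.

The shadowing error will be of order
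$$
\lambda=\begin{cases}\eps&\text{for hard scatterers and for }\alpha>1,\\
\eps|\ln\eps|&\text{for }\alpha=1,\\
\eps^\alpha&\text{for }\alpha<1.\end{cases}
$$

Let $c$ be a collision at $x$, with $p^\pm=(y,v^\pm)$. Its \emph{model problem} is the system in the variables $(\xi,v)$ with Hamiltonian $H(x,0,y,v)+V(x,\xi)$. In the hard case the term $V$ is replaced by reflection from $S_x$. A \emph{model orbit} of $c$ is a solution of energy $E$ with $\xi(t)\ne0$ and $v(t)\to v^\pm$ as $t\to\pm\infty$.

We fix an open set $\calO$ of collisions together with a family of model orbits depending smoothly on $c\in\calO$. Collisions in $\calO$ are called \emph{realizable}. In the soft case we choose the origin of time so that $\dot\xi(0)\ne0$. In the hard case all collisions are realizable: the model orbit is reflected, at $t=0$, at the point of $S_x$ whose outer conormal is a positive multiple of $v^+-v^-$.

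\subsection{Homogeneous singularities}

Let $H=\frac12\|p-w(q)\|^2+W(q)$, and suppose that near $N$
\begin{equation}\label{eq:hom}
V_\eps(q)=\eps^\alpha\frac{\phi(q)}{d(q,N)^\alpha},\qquad \phi\ne0.
\end{equation}
Let $\theta\in(0,\pi]$ be the angle between the normal components of the two velocities of a collision.

\begin{prop}\label{prop:hom}
If $\phi>0$, all collisions are realizable. If $\phi<0$, one can take for $\calO$ the set $\{\theta<\pi\}$ when $\alpha\ge1$, and the set $\{\theta<\alpha\pi/(2-\alpha)\}$ when $\alpha<1$.
\end{prop}

\begin{proof}
This is a classical computation, compare \cite{KK}. In normal exponential coordinates, the model is the central force problem with potential $\phi(x)|\xi|^{-\alpha}$ and some energy $e>0$. For a nonradial orbit, let $\kappa$ be the ratio of potential to kinetic energy at the pericenter. The polar angle swept from the pericenter to infinity is
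$$
\vartheta(\kappa)=\int_0^1\frac{dz}{\sqrt{1-z^2+\kappa(1-z^\alpha)}},\qquad \kappa>-\min(1,2/\alpha),
$$
and the velocity turns by $|\pi-2\vartheta|$. We have $\vartheta'<0$, $\vartheta(0)=\pi/2$ and $\vartheta(\infty)=0$. At the left end, $\vartheta$ tends to $\pi/(2-\alpha)$ if $\alpha<2$, and to $\infty$ otherwise.

Hence an angle $\theta<\pi$ in the stated range determines $\kappa$, of the sign of $\phi$, smoothly. The pericenter distance is found from $\phi|\xi|^{-\alpha}=e\kappa/(1+\kappa)$, and the orbit lies in the plane of the two velocities.

It remains to consider $\phi>0$ and $\theta=\pi$. As the impact parameter $b$ tends to $0$, both $\vartheta$ and $\kappa^{-1/2}$ are asymptotic to positive multiples of $|b|$. So $b$ is a smooth function of the two velocities near the head-on orbit as well.
\end{proof}

\section{Shadowing of collision chains}

\subsection{Reduction to the degenerate billiard}

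Fix a tube $\{|u|\le\delta\}$. We say that a trajectory of the $\eps$-system \emph{$r$-follows} a chain if two conditions hold. Outside the tube it stays $r$-close to the chain in the phase space. During each passage through the tube, its rescaled state $(x,u/\eps,y,v)$ comes $r$-close to the initial point of the corresponding model orbit. For hard scatterers the second condition follows from the first, with a larger constant, if each passage contains exactly one reflection.

\begin{thm}\label{thm:main}
Let $J$ be any compact set of junctions with realizable collisions. There are a neighborhood $\calV$ of $J$ in $K^2\times N^3$ and constants $\delta,r,C,\eps_0>0$ with the following property. For every $\eps\in(0,\eps_0)$ and every code $\kbf\in K^I$ there is a functional $\Psi_\kbf$ on $N^I$ such that:
\begin{enumerate}
\item $\|\Psi_\kbf'\|_\infty+\|\Psi_\kbf''\|_\infty\le C\lambda$. The derivative $\Psi'_\kbf(\xbf)$ commutes with the shift and is continuous in $(\kbf,\xbf)$ in the product topology.
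\item Every critical point $\xbf$ of $A_\kbf+\Psi_\kbf$ whose triples lie in $\calV$ defines a trajectory of the $\eps$-system with energy $E$. This trajectory passes within $C\lambda$ of the links $\gamma_{k_j}(x_j,x_{j+1})$, in this order. For a given code it determines $\xbf$, and it depends continuously on $(\kbf,\xbf)$.
\item Every trajectory of energy $E$ which $r$-follows a chain with code $\kbf$ and junctions in $J$ is obtained in this way.
\end{enumerate}
\end{thm}

The proof is in sections \ref{sec:pass} and \ref{sec:proof}. The elimination of fast variables used there is the method of the anti-integrable limit \cite{AA,B1}. Cutting the orbits at the boundary of a fixed tube is taken from \cite{BM,B2}. The regularization used in those papers is replaced by a direct estimate, Lemma \ref{lem:pass}.

\subsection{Hyperbolic and minimal chains}

\begin{thm}\label{thm:hyp}
Let $\Lambda$ be a compact hyperbolic invariant set of chains with realizable collisions. There is $r>0$ such that, for small $\eps$, each chain in $\Lambda$ is $r$-followed by a unique trajectory of the $\eps$-system with energy $E$. The shadowing error is $O(\lambda)$. These trajectories form a compact hyperbolic set, on which the return map is conjugate to the shift on $\Lambda$.
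\end{thm}

For hard scatterers this is the main theorem of \cite{B1}. By Proposition \ref{prop:hom}, it also extends the hyperbolic shadowing theorem of \cite{B2} to all orders $\alpha$ and all codimensions. The one case in \cite{B2} that we do not cover is the regularized head-on collision with an attracting Newtonian singularity. Nondegenerate periodic chains persist by the same argument with $I=\Z/n\Z$.

Hyperbolicity can be replaced by minimality. Let $N$ be compact, and let $K$ be the set of edges of a strongly connected oriented graph whose vertices are components of $N$. For an edge $k$ from $N_k^-$ to $N_k^+$, let $L_k$ be a continuous function on $N_k^-\times N_k^+$. Let $\kbf$ be a path in the graph. We call $(\kbf,\xbf)$ \emph{minimal} if the action cannot be decreased by moving finitely many points $x_j$ inside their components.

\begin{thm}\label{thm:min}
Suppose that every minimal sequence is a chain with realizable collisions, and that near its links the $L_k$ are the actions of the families $\gamma_k$. Then for small $\eps$ every path $\kbf$ is the code of a trajectory of the $\eps$-system with energy $E$. For each $m$, any $m$ consecutive links of this trajectory are $o(1)$-close to a piece of a minimal chain as $\eps\to0$, uniformly in $\kbf$.
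\end{thm}

The minimal chains may be degenerate and need not be isolated.

\subsection{Examples}

1. Let $N_1,\dots,N_s\subset\R^d$, $s\ge3$, be disjoint compact connected submanifolds of codimension at least 2. Suppose that none of them meets the convex hull of two others. Take $H=|p|^2/2$, $E=1/2$, $L_k=|x-x'|$, and one edge for each ordered pair of different components.

The convex hull condition forces a minimal polygon to turn at each vertex and keeps each side away from the other components. A side cannot meet one of its own two components early either, since this would give a shortcut. So Theorem \ref{thm:min} applies. For a weak repelling singularity of any order, all itineraries are realized, whatever the shapes of the $N_i$. For potentials concentrated near points, related results are in \cite{Knauf,KK}.

2. Hyperbolicity cannot simply be deleted from Theorem \ref{thm:hyp}. Let $N\subset\R^3$ consist of three vertical lines which are not coplanar. Polygons in the plane $z=0$ with vertices on $N$ form a compact invariant set of chains with positive entropy. Replace the lines by round tubes of radius $\eps(2-\arctan z)$. Every transversal reflection increases $\dot z$. So along a trajectory with such a reflection $z(t)$ is convex and nonconstant, hence unbounded. None of the chains is shadowed.

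3. The bound on $\theta$ in Proposition \ref{prop:hom} is sharp. For the potential $-\eps^\alpha|q|^{-\alpha}$ in $\R^d$ the model problem is exact. If $\alpha<1$, no trajectory of positive energy turns by $\alpha\pi/(2-\alpha)$ or more.

\subsection{Passage through the tube}\label{sec:pass}

Let $c$ range over a compact subset of $\calO$. We write $O_*(f)$ for a quantity which is $O(f)$ together with each of its derivatives with respect to the parameters, uniformly in $t$ and $\eps$.

\begin{lem}\label{lem:model}
For a soft scatterer and $\pm t\ge0$,
$$
|\xi(t)|\ge(1+|t|)/C,\qquad \xi(t)=O_*(1+|t|),\qquad v(t)-v^\pm=O_*((1+|t|)^{-\alpha}).
$$
\end{lem}

\begin{proof}
Such estimates are standard in long range scattering \cite{DG}. Let $t\ge0$. The velocity has a nonzero limit, so $|\xi|$ grows linearly. The growth is locally uniform in the initial data, because the force along an escaping orbit has integral $O(T^{-\alpha})$ over $[T,\infty)$. A derivative $(\xi_1,v_1)$ with respect to the parameters satisfies
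$$
|\dot\xi_1|\le C(1+|v_1|),\qquad |\dot v_1|\le C(1+t)^{-\alpha-1}\Big(1+\frac{|\xi_1|}{1+t}\Big).
$$
By Gronwall's inequality, $|v_1|+|\xi_1|/(1+t)$ is bounded. By induction, higher derivatives obey the same inequalities. Hence $\dot v=O_*((1+t)^{-\alpha-1})$, and we integrate from $t$ to $\infty$.
\end{proof}

Let $\Sigma=\{|u|=\delta\}$ with $\delta$ small. A collision $c$ defines a broken trajectory $\gamma^0(c)$ of $H$, which enters the tube at $b(c)\in\Sigma$ and leaves it at $a(c)\in\Sigma$. Both crossings are transversal.

\begin{lem}\label{lem:pass}
For small $\eps$ there is a smooth family $\gamma^\eps(c)$ of passages of the $\eps$-system through the tube, with energy $E$. Their entry states, exit states and actions differ by $O_*(\lambda)$ from those of $\gamma^0(c)$, and $\gamma^\eps(c)$ is $O(\lambda)$-close to $\gamma^0(c)$ in $M$. The family contains every passage of energy $E$ whose rescaled state comes within a small fixed distance of the initial point of a model orbit.
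\end{lem}

\begin{proof}
Write $c=(x_0,p^-,p^+)$ and $p^\pm=(y_0,v^\pm)$.

\emph{Soft scatterers.} Choose, smoothly in $c$, an initial point of energy $E$ with $u=\eps\xi(0)$ and $(x,y,v)=(x_0,y_0,v(0))+O_*(\eps)$. This is possible because $\dot\xi(0)\ne0$. We study its trajectory for $0\le t\le t_0$, where $t_0$ is small and fixed and $\delta\ll t_0$. Negative times are treated in the same way. Put
$$
\tau=\eps+t,\qquad \sigma=(\eps/\tau)^\alpha.
$$
Then
\begin{equation}\label{eq:int}
\tau\sigma\le C\lambda,\qquad\int_0^{t_0}\sigma\,dt\le C\lambda,\qquad\int_0^{t_0}\frac\sigma\tau\,dt\le\frac1\alpha.
\end{equation}

Let $z^0=(x^0,u^0,y^0,v^0)$ be the solution of $H$ starting at $(x_0,0,y_0,v^+)$, and let $w=\dot u^0(0)$. Set $\bar u=\eps\xi(t/\eps)$ and $\bar v=v(t/\eps)$. By Lemma \ref{lem:model},
$$
|\bar u|\ge\tau/C,\qquad\bar u=O_*(\tau),\qquad\bar v-v^+=O_*(\sigma),\qquad\bar u-tw=O_*(\lambda).
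$$
We use the approximate solution
$$
\hat z=(\hat x,\hat u,\hat y,\hat v)=z^0+(0,\ \bar u-tw,\ 0,\ \bar v-v^+).
$$
Since $\hat u=\bar u+O_*(t^2)$, we have $|\hat u|\ge\tau/C$. In this region (\ref{eq:symbol}) gives
\begin{equation}\label{eq:Vbound}
|D_x^iD_u^lV_\eps|\le C\sigma\tau^{-l}.
\end{equation}

Substitute $\hat z$ into Hamilton's equations. The Hamiltonian vector field of $H$ changes by $O_*(\sigma+\lambda)$ between $z^0$ and $\hat z$. Also $D_xV_\eps=O_*(\sigma)$. The force $D_uV_\eps(\hat x,\hat u)$ differs from the model force $\eps^{-1}D_\xi V(x_0,\bar u/\eps)$ by
$$
O_*(\sigma)+O_*(\sigma\tau^{-1}\cdot\tau)+O_*(\sigma\tau^{-2}\cdot t^2)=O_*(\sigma).
$$
Here the first term comes from $D_qV$, the second from freezing $q$, and the third from replacing $\hat u$ by $\bar u$. Thus the residuals in the equations for $x,y,v$ are $O_*(\sigma+\lambda)$. In the equation for $u$ the residual is smaller:
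\begin{align*}
&\big[H_v(x_0,0,y_0,\bar v)-H_v(x_0,0,y_0,v^+)\big]-\big[H_v(\hat z)-H_v(z^0)\big]\\
&\qquad=O_*(t\sigma+\lambda)=O_*(\lambda).
\end{align*}

Write the true solution as $z=\hat z+(e_x,\tau e_u,e_y,e_v)$ and put $f=(e_x,e_y,e_v)$. Initially $e_u=0$ and $f=O_*(\eps)$. As long as $e=(f,e_u)$ is small, (\ref{eq:Vbound}) gives
\begin{equation}\label{eq:gron}
|\dot f|\le C(\sigma+\lambda)+C\Big(1+\frac\sigma\tau\Big)|e|,\qquad
\Big|\frac d{dt}(\tau e_u)\Big|\le C(\lambda+|f|+\tau|e_u|).
\end{equation}
The second inequality yields $|e_u(t)|\le C(\lambda+\max_{[0,t]}|f|)$. Inserting this into the first and using (\ref{eq:int}), we get $|e|\le C\lambda$ on $[0,t_0]$ by Gronwall's inequality.

Apart from the residuals, the right sides of the equations for $f$ and $\tau e_u$ vanish at $e=0$. Their derivatives of all orders in $(c,f,e_u)$ have the same weights as in (\ref{eq:gron}), because $\hat u=O_*(\tau)$. By induction, each derivative of $e$ with respect to $c$ therefore satisfies (\ref{eq:gron}) with an additional term $C\lambda(1+\sigma/\tau)$ in the first inequality. This term has integral $O(\lambda)$. Hence $e=O_*(\lambda)$.

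So the positions of $z$ and $z^0$ differ by $O_*(\lambda)$, and their momenta and velocities by $O_*(\sigma+\lambda)$. Near $\Sigma$ we have $\sigma=O(\lambda)$. Transversality and (\ref{eq:int}) give the estimates for the exit state and for the action.

For the last assertion, use the variables $(x,\xi,y,v)$ and the time $T=t/\eps$. On compact sets the system is an $O_*(\eps)$-perturbation of the model. The map sending $(c,T)$ to the state of the model orbit at time $T$ is an immersion, since $c$ is recovered smoothly from the asymptotic momenta. By a count of dimensions it is a local diffeomorphism onto the energy level. This property persists for small $\eps$.

\emph{Hard scatterers.} Take the reflection point $(x_0,\eps\xi(0))$ and an incoming momentum $p^-+O_*(\eps)$ of energy $E$. The conormal of the scatterer at this point is $(O_*(\eps),\nu)$, where $\nu$ is the conormal of $S_{x_0}$. So the outgoing momentum is $p^++O_*(\eps)$, and both arcs are $O_*(\eps)$-close to those of $\gamma^0(c)$.

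Along these arcs $\langle\nu,u(t)-u(0)\rangle\ge|t|/C$, whereas the support function of $\eps S_{x(t)}$ changes by $O(\eps|t|)$. Thus there is no second reflection. The Gauss map of $S_x$ is a diffeomorphism, so all nearby reflections occur in the family.
\end{proof}

\begin{rem}
As in \cite{B1,B2}, $H$ and $V$ may also depend smoothly on $\mu=\eps^\alpha$. This adds $O_*(\lambda)$ to the residual for $u$ and $O_*(\lambda(1+\sigma/\tau))$ to the other residuals, and all the estimates remain valid.
\end{rem}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $S(q,q')$ be the action of the short trajectory of $H$ with energy $E$ between nearby points. We take $\delta$ so small that the links occurring in $J$ meet the tube only in their initial and final segments.

\emph{Action inside the tube.} For $(b,a)$ near $(b(c),a(c))$, consider
$$
g(x)=S(b,x)+S(x,a),\qquad x\in N.
$$
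After a dilation by $\delta^{-1}$, the function $S/\delta$ converges in $C^2$, off the diagonal, to the Jacobi metric frozen at the collision point. This metric is convex, and its Hessian vanishes only in the radial direction. Segments from $N$ to $\Sigma$ of length $O(\delta)$ are uniformly non-tangent to $N$.

Hence for small $\delta$ the function $g$ has positive definite Hessian on a ball of radius $O(\delta)$, and a unique critical point $x(b,a)$ there. It follows that $c\mapsto(b(c),a(c))$ is a diffeomorphism near the collisions of $J$, and that $\gamma^0(c)$ has action $R^0(b,a)=g(x(b,a))$.

By Lemma \ref{lem:pass}, the passages $\gamma^\eps(c)$ are also parametrized by their end points $(b,a)$, in a domain independent of $\eps$. Their action satisfies
$$
R^\eps(b,a)=R^0(b,a)+O_*(\lambda).
$$

\emph{Action outside the tube.} Let the link $\gamma_k(x,x')$ leave the tube at $a^0$ and return to it at $b^0$. Put $\omega^0_k(x,x')=(a^0,b^0)$. For small $\delta$ these two points are non-conjugate. So points $\omega=(a,b)\in\Sigma^2$ near $\omega_k^0$ are joined by a locally unique trajectory of the $\eps$-system, with action $T_k^\eps(\omega)=T_k^0(\omega)+O_*(\lambda)$. The function
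$$
F_k(x,x';\omega)=S(x,a)+T^0_k(a,b)+S(b,x')-L_k(x,x')
$$
vanishes together with its differential on the set $\omega=\omega^0_k(x,x')$. Its Hessian in $\omega$ is nondegenerate there, since a null vector would give a nontrivial Jacobi field vanishing at both ends of the link.

Trajectories built from the two kinds of arcs correspond to critical points of
$$
\calW(\omega)=\sum_j\big(T^\eps_{k_j}(a_j,b_j)+R^\eps(b_{j-1},a_j)\big),\qquad\omega_j=(a_j,b_j).
$$
Indeed, at a critical point the momenta tangent to $\Sigma$ agree. The full momenta then agree too, because the energies are equal and the arcs cross $\Sigma$ transversally in the same direction.

\emph{Construction of $\Psi$.} Choose small compact neighborhoods $\calV\subset\operatorname{int}\calV'$ of $J$. Let $\chi$ be a smooth function equal to 1 near $\calV$ and supported in $\operatorname{int}\calV'$, and let $\chi_j$ be its value at the $j$-th triple. Put
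\begin{gather*}
P_j=(T^\eps_{k_j}-T^0_{k_j})(a_j,b_j)+(R^\eps-R^0)(b_{j-1},a_j)=O_*(\lambda),\\
G(\xbf,\omega)=\sum_j\big(F_{k_j}(x_j,x_{j+1};\omega_j)+\chi_jP_j\big).
\end{gather*}
Here we keep only those $\omega_j$ for which the $j$-th or the $(j+1)$-st triple lies in $\calV'$.

In local charts put $\zeta_j=\omega_j-\omega^0_{k_j}(x_j,x_{j+1})$. The equation $D_\omega G=0$ takes the form
$$
D^2_\omega F_{k_j}\big|_{\zeta_j=0}\,\zeta_j+O(|\zeta_j|^2)=O_*(\lambda),
$$
with uniformly invertible coefficients. The right side involves only neighboring indices. By the contraction principle, there is a unique solution $\zeta(\xbf)$ in an $l_\infty$-ball of radius independent of $\eps$, $\kbf$ and $I$. It satisfies
$$
\|\zeta\|_\infty+\|D_\xbf\zeta\|_\infty\le C\lambda.
$$

Define $\Psi_\kbf(\xbf)=G(\xbf,\omega(\xbf))$. If $\chi_j=\chi_{j+1}=0$, then $\zeta_j=0$ and the corresponding term $F_{k_j}$ vanishes. So nothing changes when such a variable is added or dropped, and $\Psi_\kbf$ is smooth on all of $N^I$.

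In the variables $(\xbf,\zeta)$ we have $\Psi'_\kbf=D_\xbf G$ and $F_k=O(|\zeta|^2)$. This gives the bounds in assertion 1. The solution $\zeta$ is a uniform limit of iterates, and each component of an iterate depends on finitely many $(k_i,x_i)$. This gives continuity. Commutation with the shift follows from uniqueness.

\emph{Correspondence with trajectories.} If all triples lie in $\calV$, then
\begin{equation}\label{eq:full}
A_\kbf+G=\sum_j\big(S(b_{j-1},x_j)+S(x_j,a_j)+(R^\eps-R^0)(b_{j-1},a_j)+T^\eps_{k_j}(a_j,b_j)\big).
\end{equation}
The critical points of (\ref{eq:full}) with respect to $\xbf$ are given by $x_j=x(b_{j-1},a_j)$. Substituting them gives $\calW$. So a critical point of $A_\kbf+\Psi_\kbf$ gives a critical point $\omega(\xbf)$ of $\calW$, from which $\xbf$ is recovered. The distance estimate follows from $\|\zeta\|_\infty\le C\lambda$ and Lemma \ref{lem:pass}. This proves assertion 2.

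Conversely, let a trajectory $r$-follow a chain with junctions in $J$, where $r$ is small. By the last assertion of Lemma \ref{lem:pass}, its arcs are those used to define $\calW$. So its crossing points form a critical point $\omega$ of $\calW$. Put $x_j=x(b_{j-1},a_j)$. Then the triples lie in $\calV$, the pair $(\xbf,\omega)$ is critical for (\ref{eq:full}), and $\zeta$ lies in the uniqueness ball. Hence $\omega=\omega(\xbf)$, and assertion 3 follows. \qed

\subsection{Proofs of Theorems \ref{thm:hyp} and \ref{thm:min}}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Apply Theorem \ref{thm:main} to the set of junctions of $\Lambda$. By the implicit function theorem in $l_\infty$, for each $(\kbf,\xbf)\in\Lambda$ the functional $A_\kbf+\Psi_\kbf$ has a unique critical point $\xbf^\eps$ in a ball of fixed radius around $\xbf$. Moreover $\|\xbf^\eps-\xbf\|_\infty\le C\lambda$. This gives existence, uniqueness and the error estimate.

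By uniqueness and compactness, $\xbf^\eps$ is continuous on $\Lambda$ and commutes with the shift. Two elements of $\Lambda$ with the same shadowing trajectory have $O(\lambda)$-close links. They therefore have the same code, and they coincide by local uniqueness. So we have a conjugacy.

In the variables $(\xbf,\zeta)$, the Hessian of (\ref{eq:full}) is $O(\lambda)$-close to the block diagonal operator formed by $A''_\kbf$ and the $D^2_\omega F_{k_j}$. Thus it has a uniformly bounded inverse. The same is true of $\calW''$, which is its Schur complement in the variables $(\xbf,\omega)$. The functions $T^\eps_k$ and $R^\eps$ generate Poincar\'e maps of the flow, so their mixed derivatives are invertible. For twist maps, a uniform bound on the inverse Hessian over a compact invariant set is equivalent to uniform hyperbolicity \cite{AMB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
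Minimal sequences form a compact set. Apply Theorem \ref{thm:main} to the set $J$ of their junctions. For a periodic path, choose a period $n>1/\eps$ and minimize $A_\kbf+\Psi_\kbf$ over the compact product of the prescribed components.

Moving $m$ points changes $\Psi_\kbf$ by at most $Cm\lambda$. So at the minimum point, moving $m<n$ consecutive points cannot decrease $A_\kbf$ by more than $Cm\lambda$. Therefore every limit of shifts of such minimum points, as $\eps\to0$, is a minimal sequence.

By compactness, for small $\eps$ all their triples lie in $\calV$, and their pieces of length $m$ are uniformly close to pieces of minimal chains. In particular, the minimum points are critical points. Periodic paths are dense among all paths, so we can pass to the limit in $\kbf$ for fixed $\eps$.
\end{proof}

\section{Two discs in a convex table}

\subsection{Chaos in every table}

Small balls in a non-dispersing container, such as a sphere, are proposed in \cite{B1} as a natural application of degenerate billiards. In a round container the rotational symmetry prevents hyperbolicity of the chains we need. In a general container there is no evident way to check it. The next result has no such hypothesis.

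\begin{thm}\label{thm:discs}
Let $D\subset\R^2$ be a bounded convex domain whose boundary is $C^\infty$ and has positive curvature. Let two discs of radius $\eps$ and arbitrary masses move elastically in $D$ with energy $1/2$. There are $c_0,T,\eps_0>0$ such that for $\eps<\eps_0$ the flow has a compact invariant set with the following properties. The times between collisions of the discs are at most $T$. The collision map has as a factor the full shift on at least $c_0\eps^{-1/3}$ symbols. In particular, the topological entropy of the flow on this set satisfies
$$
h_{\rm top}\ge\frac1T\Big(\frac13|\ln\eps|+\ln c_0\Big).
$$
\end{thm}

Our trajectories stay near the wall. So the theorem holds for any number $n\ge2$ of discs: leave the others at rest in the middle. It also holds for balls in a smooth body in $\R^d$ with positive curvature which is symmetric about a 2-plane, since that plane is invariant. This includes spheres and all ellipsoids. We have not proved it for a general convex body with $d\ge3$, and we do not claim that the order $|\ln\eps|$ is optimal.

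For one particle, positive entropy is known for generic convex bodies \cite{Bessa}, and it fails for ellipses. For two balls, much stronger ergodic properties are known in boxes and some other special containers \cite{Sim,BT}.

In the proof, one disc makes two turns around the table between collisions while the other makes one. The chains are hyperbolic in the direction normal to the wall and minimal along the wall. To get an explicit bound, we carry out the reduction directly, using the expansion of the action from \cite{B1}.

\subsection{Arcs near the wall}

Put $\beta=\eps^{1/6}$. The centers of the discs move in the inner parallel domain of $D$. Let $\Gamma(s)$ be its boundary, parametrized by arc length. Denote the perimeter by $\ell$, the radius of curvature by $\rho(s)$, and the inner normal by $n(s)$. All constants below are uniform in small $\eps$.

Let $\vartheta$ be the angle between a trajectory and $\Gamma$ at a reflection. Lazutkin \cite{Laz} showed that in the coordinates
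$$
\varphi(s)=\int_0^s\rho^{-2/3}\,ds,\qquad y=4\rho^{1/3}\sin(\vartheta/2)
$$
the billiard map is
\begin{equation}\label{eq:laz}
(\varphi,y)\mapsto(\varphi+y+y^3f_1,\ y+y^4f_2),
\end{equation}
where $f_1,f_2$ are smooth up to $y=0$. We describe points near the wall by
$$
P(s,\eta)=\Gamma(s)+\tfrac12\beta^2\rho(s)^{1/3}\eta\,n(s).
$$
A unit vector at $P(s,\eta)$ pointing forward along the wall has \emph{slope} $W$ if its component along $n(s)$ equals $\beta\rho^{-1/3}W$. From now on $O_*$ refers to derivatives in these scaled variables and is uniform in $\beta$.

\begin{lem}\label{lem:arc}
Let $k$ be an integer, let $s,s'\in\R$, and put $Y=(\varphi(s')-\varphi(s))/(2k\beta)$. Suppose that $k\beta$, $\eta$, $\eta'$, $Y$, $Y^2-\eta$ and $Y^2-\eta'$ lie in a fixed compact subset of $(0,\infty)$. For small $\beta$ and each choice of two signs, there is a smooth family of billiard trajectories from $P(s,\eta)$ to $P(s',\eta')$ with $k$ reflections. Their initial and final slopes are
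$$
W=\pm\sqrt{Y^2-\eta}+O_*(\beta),\qquad W'=\pm\sqrt{Y^2-\eta'}+O_*(\beta).
$$
Their length $l$ satisfies
$$
l=s'-s+O_*(\beta^2),\qquad\partial_\eta l=-\tfrac12\beta^3W,\qquad\partial_{\eta'}l=\tfrac12\beta^3W'.
$$
\end{lem}

\begin{proof}
Rescale the tangential coordinate by $\beta$ and the normal one by $\beta^2$. Then the wall becomes a parabola, up to $O_*(\beta)$. The ray from $P(s,\eta)$ with slope $W$ meets it transversally, at
$$
\varphi=\varphi(s)+O_*(\beta),\qquad y/2\beta=\sqrt{W^2+\eta}+O_*(\beta).
$$
The same formulas, with primes, hold for the last reflection.

In the variables $\varphi$ and $Z=y/2\beta$, the map (\ref{eq:laz}) is $(\varphi+2\beta Z,Z)+O_*(\beta^3)$. Since $k=O(\beta^{-1})$, the discrete Gronwall inequality shows that its $(k-1)$-st iterate is $(\varphi+2k\beta Z,Z)+O_*(\beta)$. So the boundary conditions become
$$
\sqrt{W^2+\eta}=Y+O_*(\beta),\qquad\sqrt{W'^2+\eta'}=Y+O_*(\beta).
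$$
The implicit function theorem applies because $Y^2-\eta$ and $Y^2-\eta'$ are bounded away from $0$.

The trajectory stays within $O(\beta^2)$ of the wall and makes angles $O(\beta)$ with it. So its projection to $\Gamma$ moves with speed $1+O(\beta^2)$, and $l=s'-s+O(\beta^2)$. The first variation formula gives the two $\eta$-derivatives, and also $\partial_sl=-1+O_*(\beta^2)$ and $\partial_{s'}l=1+O_*(\beta^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:discs}}

\emph{The links.} Number the discs so that $m_1\ge m_2$. Put
$$
a_1=2,\qquad a_2=1,\qquad\mu_i=a_im_i,\qquad Y_i=\sqrt{1+\mu_i^{-2}}.
$$
The function
$$
f(\eta)=\mu_1\sqrt{Y_1^2-\eta}-\mu_2\sqrt{Y_2^2-\eta}
$$
has $f(1)=0$ and $f'(1)=(\mu_2^2-\mu_1^2)/2\ne0$. Fix a compact interval $B\subset(0,\min Y_i^2)$ centered at 1 on which $|f'/f'(1)-1|\le1/4$. Then fix $r>0$, small compared with $B$ and $\ell$, and let $\beta$ be small compared with $r$. The alphabet is
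$$
K=\Big\{(k^1,k^2)\in\Z^2:\ \Big|\frac{a_i\varphi(\ell)}{2k^i\beta}-Y_i\Big|\le r,\ i=1,2\Big\}.
$$
It has at least $c_0\beta^{-2}=c_0\eps^{-1/3}$ elements.

We parametrize the positions of two touching discs by $(s,\eta,\theta)$:
$$
q_{1,2}=P(s,\eta)\pm\eps\nu,\qquad\nu=\Gamma'(s)\cos\theta+n(s)\sin\theta.
$$
Let $k\in K$, $|\Delta|\le r$ and $\eta,\eta'\in B$. Join $(s,\eta,\theta)$ to $(s+\Delta,\eta',\theta')$ by two arcs from Lemma \ref{lem:arc}, in which disc $i$ makes $a_i$ turns and $k^i$ reflections. Choose the signs so that
$$
W_1<0<W_1',\qquad W_2'<0<W_2.
$$
If the arcs have lengths $l_1,l_2$, then the action and the duration of the link both equal $L=(m_1l_1^2+m_2l_2^2)^{1/2}$. The momenta have magnitudes $m_il_i/L$.

The displacements $\pm\eps\nu$ change the scaled coordinates by $O_*(\eps\beta^{-2})$. Expand $L$ in these displacements. Since $\eps^2\beta^{-4}=\eps\beta^2$, we get
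\begin{gather*}
L=L^0(\Delta)+F_k,\qquad L^0(\Delta)=\sqrt{m_1(2\ell+\Delta)^2+m_2(\ell+\Delta)^2},\\
F_k=E_k+\eps\langle g',e(\theta')\rangle-\eps\langle g,e(\theta)\rangle+O_*(\eps\beta^2).
\end{gather*}
Here $e(\theta)=(\cos\theta,\sin\theta)$, and $L^0+E_k$ is the action of the link without displacements, so that $E_k=O_*(\beta^2)$. The vectors $g,g'=O_*(1)$ are the components of $p_1-p_2$ at the two ends of that link, in the frames $(\Gamma',n)$. The terms $E_k,g,g'$ do not depend on $\theta,\theta'$.

\emph{A functional on a torus.} The function $L^0$ is strictly convex. Choose a smooth $\ell$-periodic function $Q$, positive off $\ell\Z$, such that
$$
Q(\Delta)=L^0(\Delta)-L^0(0)-(L^0)'(0)\Delta\qquad\text{for }|\Delta|\le r.
$$
Choose also a smooth $\ell$-periodic function $\varpi$ with values in $[-r,r]$, equal to the identity near $[-r/2,r/2]$. Take a periodic code and a period $n>m=\lceil1/\beta\rceil$ of it. For $s_j\in\R/\ell\Z$ and $\Delta_j=s_{j+1}-s_j$, set
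$$
\mathcal A=\sum_{j\in\Z/n\Z}Q(\Delta_j)+\mathcal F,\qquad
\mathcal F=\sum_{j\in\Z/n\Z}F_{k_j}\big(s_j,\varpi(\Delta_j),\eta_j,\eta_{j+1},\theta_j,\theta_{j+1}\big).
$$
If all $\Delta_j$ lie in $[-r/2,r/2]$ modulo $\ell$, then $\mathcal A$ has the same derivatives as the true action, because the linear terms cancel.

\emph{Elimination of $\theta$.} Let $G_j=g_j-g'_{j-1}$. By the choice of signs, its normal component is at most $-\beta/C$. So $|G_j|\ge\beta/C$, and $\arg G_j\in(-\pi,0)$ is a smooth function. The equation $\partial_{\theta_j}\mathcal F=0$ reads
$$
\sin(\theta_j-\arg G_j)=|G_j|^{-1}O_*(\beta^2).
$$
The right side and its derivatives in $\theta$ are $O(\beta)$. By the contraction principle there is a unique solution with $|\theta_j-\arg G_j|\le\pi/4$ for all $j$. It satisfies $\|D_\eta\theta\|_\infty\le C/\beta$.

\emph{Elimination of $\eta$.} In each link, the number $Y$ of Lemma \ref{lem:arc} for disc $i$ is $Y_i+O(r)$, and $m_il_i/L=\mu_i\ell/L^0(0)+O(r)$. The formulas for $\partial_\eta l$ and $\partial_{\eta'}l$ therefore give, after substituting $\theta$,
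$$
\beta^{-3}\partial_{\eta_j}\mathcal F=\frac\ell{L^0(0)}f(\eta_j)+O(r+\beta).
$$
The error term is $O(r+\beta)$ together with its derivative with respect to $\eta\in l_\infty$. Indeed, the terms containing $\theta$ contribute only $O(\eps\beta^{-4})=O(\beta^2)$ to this derivative.

By the contraction principle, for each $\sbf\in(\R/\ell\Z)^n$ there is a unique solution $\eta(\sbf)$ in the interior of $B^n$, and it is nondegenerate. Let $\Psi(\sbf)$ be the resulting value of $\mathcal F$. This is a smooth function on the torus. Since $\eta$ and $\theta$ are critical,
\begin{equation}\label{eq:grad}
|\partial_{s_j}\Psi|=|\partial_{s_j}\mathcal F|\le C\beta^2,
\end{equation}
where $C$ is independent of $n$ and of the code.

\emph{Minimization in $s$.} Let $\sbf$ minimize $\sum Q(\Delta_j)+\Psi$ on the torus. We use a comparison argument familiar from Aubry--Mather theory \cite{Mather}. Replace $s_{j+1},\dots,s_{j+m-1}$ by equally spaced points on a shortest arc from $s_j$ to $s_{j+m}$. By minimality and (\ref{eq:grad}),
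$$
\sum_{i=j}^{j+m-1}Q(\Delta_i)\le\frac Cm+Cm\beta^2\le C\beta.
$$
So every $\Delta_j$ is $O(\sqrt\beta)$ modulo $\ell$, and in particular is smaller than $r/2$. We have found a critical point of the true action.

\emph{The trajectory.} Criticality means that at each contact the total momentum is conserved and the jump of $p_1-p_2$ is parallel to $\nu$. The energy is the same on all links. The jump equals $G_j+O(\eps\beta^{-2})$, so it is a positive multiple of $\nu$. Thus each contact is an elastic collision, with the discs approaching before it and separating after it.

There are no other contacts. Along a link, the difference of the arc coordinates of the two centers grows from $O(\eps)$ to $\ell+O(\eps)$, at a rate bounded away from zero. So the discs could touch only within time $O(\eps)$ of the ends of the link. During that time they move along straight lines, since their centers are at distance of order $\beta^2\gg\eps$ from $\Gamma$. The distance between the centers is then a convex function of time, and it increases away from the collision.

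Finally, consider all bi-infinite solutions $(\kbf,\sbf,\eta,\theta)$ of the critical point equations such that
$$
|\Delta_j|\le r/2,\qquad\eta_j\in B,\qquad|\theta_j-\arg G_j|\le\pi/4.
$$
They form a compact shift invariant set, and each of them gives a trajectory, as just shown. The trajectory determines the solution, since $k_j$ counts the reflections from the wall between two collisions. The projection of this set to $K^\Z$ is closed and contains all periodic codes, so it is onto. The duration of a link is at most $T=L^0(0)+1$, for small $r$ and $\beta$. By Abramov's formula and the variational principle, the entropy of the flow is at least $T^{-1}\ln|K|$. \qed

\begin{thebibliography}{99}

\bibitem{AA} S. Aubry, G. Abramovici, Chaotic trajectories in the standard map: the concept of anti-integrability. Physica D 43 (1990), 199--219.

\bibitem{AMB} S. Aubry, R. S. MacKay, C. Baesens, Equivalence of uniform hyperbolicity for symplectic twist maps and phonon gap for Frenkel--Kontorova models. Physica D 56 (1992), 123--134.

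\bibitem{BT} P. B\'alint, S. Troubetzkoy, Ergodicity of two hard balls in integrable polygons. arXiv:math/0310331.

\bibitem{Bessa} M. Bessa, G. Del Magno, J. Lopes Dias, J. P. Gaiv\~ao, M. J. Torres, Billiards in generic convex bodies have positive topological entropy. arXiv:2201.01362.

\bibitem{B1} S. Bolotin, Degenerate billiards. arXiv:1606.06708.

\bibitem{B2} S. Bolotin, Degenerate billiards in celestial mechanics. arXiv:1612.08907.

\bibitem{BM} S. Bolotin, R. S. MacKay, Periodic and chaotic trajectories of the second species for the $n$-centre problem. Celestial Mech. Dynam. Astronom. 77 (2000), 49--75.

\bibitem{Chen} Y.-C. Chen, Anti-integrability in scattering billiards. Dyn. Syst. 19 (2004), 145--159.

\bibitem{DG} J. Derezi\'nski, C. G\'erard, Scattering Theory of Classical and Quantum $N$-Particle Systems. Springer, 1997.

\bibitem{Knauf} A. Knauf, Qualitative aspects of classical potential scattering. Regul. Chaotic Dyn. 4 (1999), 3--22.

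\bibitem{KK} A. Knauf, M. Krapf, The non-trapping degree of scattering. arXiv:0706.3124.

\bibitem{Laz} V. F. Lazutkin, The existence of caustics for a billiard problem in a convex domain. Math. USSR Izv. 7 (1973), 185--214.

\bibitem{Mather} J. Mather, Action minimizing invariant measures for positive definite Lagrangian systems. Math. Z. 207 (1991), 169--207.

\bibitem{Sim} N. Sim\'anyi, Ergodicity of hard spheres in a box. arXiv:math/9703213.

\end{thebibliography}

\end{document}
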